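\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\rC}{{\rm C}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic hydroelastic waves with vorticity]{Periodic hydroelastic waves with vorticity:\\ a short proof and a corrected threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matioc and P\u ar\u au on the bifurcation of steady periodic hydroelastic waves from a laminar flow with general vorticity. The problem is reduced to one equation for the wave profile, whose linearization has a symbol that is strictly convex in the squared wavenumber. The argument also shows that the nonexistence part of their theorem is false as stated, and it identifies the correct threshold for bifurcation.
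\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

A floating ice sheet resists bending, and this resistance acts together with gravity as the restoring force for hydroelastic waves. We consider such waves in two dimensions, on an inviscid incompressible fluid of unit density above the flat bed $y=-d$. The ice is a massless plate which bends without stretching, as in the Cosserat model of \cite{PT11,GP12}. In a frame moving with the wave, the fluid occupies
\[
\Omega_\eta:=\{(x,y)\in\R^2\,:\,-d<y<\eta(x)\}.
\]
The velocity $(u,v)$, the pressure $P$, and the profile $\eta>-d$ have a period $\lambda>0$ in $x$ and satisfy
\begin{subequations}\label{Euler}
\begin{equation}\label{Euler1}
\left.
\begin{aligned}
uu_x+vu_y&=-P_x&&\text{in $\Omega_\eta$},\\
uv_x+vv_y&=-P_y-g&&\text{in $\Omega_\eta$},\\
u_x+v_y&=0&&\text{in $\Omega_\eta$},\\
P=\alpha H(\eta),\quad v&=u\eta'&&\text{on $y=\eta(x)$},\\
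v&=0&&\text{on $y=-d$},
\end{aligned}
\right\}
\end{equation}
together with
\begin{equation}\label{Euler2}
\int_0^\lambda\eta\rd x=0\qquad\text{and}\qquad u<0\quad\text{in $\ov{\Omega_\eta}$}.
\end{equation}
\end{subequations}
Here $g>0$ is the acceleration of gravity, $\alpha>0$ is the rigidity of the plate, and
\[
H(\eta):=\p_\sigma^2\kappa+\tfrac12\kappa^3,\qquad \kappa:=\omega^{-3}\eta'',\qquad \p_\sigma:=\omega^{-1}\p_x,\qquad\omega:=(1+\eta'^2)^{1/2}.
\]
Thus $\kappa$ is the curvature of the surface and $\sigma$ its arclength. As in \cite{MP24}, solutions are sought in the class $u,v,P\in\rC^{1+\beta}(\ov{\Omega_\eta})$, $\eta\in\rC^4(\R)$, with $\beta\in(0,1)$.

The streamlines are the level sets of
\[
p(x,y):=\int_y^{\eta(x)}u(x,t)\rd t,
\]
since \eqref{Euler1} gives $\nabla p=(v,-u)$. Throughout, the mass flux $p_0<0$ and the vorticity function $\gamma:[p_0,0]\to\R$ are prescribed. This means that every solution is required to satisfy
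\begin{equation}\label{vort}
p=p_0\quad\text{on $y=-d$},\qquad u_y-v_x=\gamma(p)\quad\text{in $\Omega_\eta$}.
\end{equation}
Let $k:=2\pi/\lambda$ and $\T:=\R/2\pi\Z$. Because $p_y>0$, the relation
\[
h(kx,p(x,y))=y
\]
defines the \emph{height function} $h=h(q,p)$ on the closure of the fixed domain $\Omega:=\T\times(p_0,0)$.

A solution is \emph{laminar} if $\eta=0$ and $u,v,P$ do not depend on $x$. It then solves \eqref{Euler} for every $\lambda$. We call $\lambda>0$ a \emph{bifurcation point} if there are nonlaminar solutions with periods $\lambda_j\to\lambda$ whose height functions converge in $\rC^{2+\beta}(\ov\Omega)$ to that of a laminar solution. These solutions are not assumed to be symmetric.

For irrotational flow, periodic hydroelastic waves were constructed in \cite{T08,BaT10,AAS17} and solitary ones in \cite{GHW16,AG24}. Zhang and Zhou \cite{ZZ25} treat constant vorticity under an extensible membrane, and Li and Yang \cite{LY26} prove a rigidity result for three-dimensional waves near shear flows. The bifurcation problem for \eqref{Euler} with general $\gamma$ was studied by Matioc and P\u ar\u au \cite{MP24}, whose proof is the only one we know of. They integrate the plate condition twice to turn it into a nonlocal perturbation of a Dirichlet condition. They then locate the kernel of the linearization by differentiating a Wronskian in two parameters, characterize the range, and verify transversality by a separate computation.

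The present proof needs none of these steps. We solve the interior equation for a given profile, which leaves a single equation on $\T$. Its linearization is a Fourier multiplier whose symbol, as a function of the squared wavenumber, is a parabola minus a minimum of affine functions. The symbol is therefore strictly convex, and this gives both the simplicity of the kernel and transversality. Beyond linear ODE theory, we use only the implicit function theorem, the Fredholm alternative, and Schauder's theorem for the Dirichlet problem.

The individual tools are known. The height function is due to Dubreil-Jacotin, and we use it as Constantin and Strauss do \cite{CS04,CS11}. A variational treatment of the linearized problem also appears in \cite{CS04}. The choice of the wavelength as parameter and the description of the laminar flows follow \cite{MP24}. Reduction to the surface is used, for example, in \cite{LSW20}, and the bending term serves as principal part in \cite{ZZ25}. Dispersion functions of shear flows are studied in \cite{KK14,LZ21}, and concavity in the squared wavenumber is used for capillary-gravity waves in \cite[Appendix~A]{GW25}. The final step, division by the amplitude, is the argument of Crandall and Rabinowitz \cite{CR71}.

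\begin{thm}\label{MT}
Fix $\alpha,d,g>0$, $p_0<0$, $\beta\in(0,1)$, and $\gamma\in\rC^\beta([p_0,0])$, and put $\Gamma(p):=\int_{p_0}^p\gamma(t)\rd t$.
\begin{itemize}
\item[(i)] A laminar solution exists if and only if
\begin{equation}\label{C1}
\lim_{\vartheta\searrow2\max\Gamma}\int_{p_0}^0(\vartheta-2\Gamma)^{-1/2}\rd p>d,
\end{equation}
and it is then unique.
\item[(ii)] Suppose that \eqref{C1} holds. Let $a:=(\vartheta-2\Gamma)^{1/2}$, where $\vartheta>2\max\Gamma$ is the unique number for which $\int_{p_0}^0a^{-1}\rd p=d$. For $\mu\ge0$ define
\begin{equation}\label{defm}
m(\mu):=\min\Big\{\int_{p_0}^0(a^3f'^2+\mu af^2)\rd p\,:\,f\in\rC^1([p_0,0]),\ f(p_0)=0,\ f(0)=1\Big\},
\end{equation}
and set
\[
g_0:=\Big(\int_{p_0}^0a^{-3}\rd p\Big)^{-1},\qquad g_c:=\max_{\mu\ge0}\big(m(\mu)-\alpha\mu^2\big).
\]
Then $g_0<g_c<\infty$, and the following statements hold.
\begin{itemize}
\item[(iia)] If $g>g_c$, there is no bifurcation point.
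\item[(iib)] Let $g<g_c$, which is the case in particular if
\begin{equation}\label{C2}
g\int_{p_0}^0a^{-3}\rd p<1.
\end{equation}
Then there is a smallest bifurcation point, namely $\lambda_*=2\pi/\sqrt{\mu_*}$, where $\mu_*>0$ is the largest root of $g+\alpha\mu^2=m(\mu)$. Moreover, there are $\varepsilon>0$ and a curve of solutions
\[
\{(\lambda(s),u(s),v(s),P(s),\eta(s))\,:\,|s|<\varepsilon\}
\]
with these properties:
\begin{itemize}
\item[$\bullet$] $\lambda(s)$ is positive and smooth in $s$, and $\lambda(s)=\lambda_*+O(s)$;
\item[$\bullet$] the solution at $s=0$ is the laminar one, and the height function depends continuously on $s$ in $\rC^{2+\beta}(\ov\Omega)$;
\item[$\bullet$] for $s\ne0$ the minimal period is $\lambda(s)$, and each period contains exactly one crest and one trough, with a crest at $x=0$. The profile is symmetric about every crest and trough and strictly monotone between them.
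\end{itemize}
\item[(iic)] If $g\le g_0$, the bifurcation points are exactly the numbers $n\lambda_*$, $n=1,2,\dots$ In any sequence of solutions bifurcating at $n\lambda_*$, with periods $\lambda_j\to n\lambda_*$, the $j$th solution has period $\lambda_j/n$ for large $j$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{rem}\label{R:1}\phantom{A}
\begin{itemize}
\item[(i)] Condition \eqref{C2} says that $g<g_0$. Hence Theorem~\ref{MT} contains parts (i) and (iib) of \cite[Theorem~1.1]{MP24} in full, together with the description of the bifurcation points in \cite[Remark~1.2]{MP24}.
\item[(ii)] Part (iia) of \cite[Theorem~1.1]{MP24} asserts that there is no bifurcation when $g\ge g_0$. \emph{This assertion is false.} By (iib) above, bifurcation occurs for all $g$ in the interval $[g_0,g_c)$, which is never empty. The argument in \cite{MP24} applies Lemma~4.6(ii) of that paper when \eqref{C2} fails, but the proof of that lemma uses \eqref{C2}. Our (iia) is the corrected statement, and by (iib) its threshold cannot be lowered.
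\item[(iii)] We do not decide the single value $g=g_c$. There the dispersion relation has a double root, and the linearization does not settle whether bifurcation occurs.
\end{itemize}
\end{rem}

The irrotational case provides an explicit counterexample.

\begin{rem}\label{R:2}
If $\gamma=0$, then \eqref{C1} holds, $a=|p_0|/d$, $g_0=p_0^2/d^3$, and $m(k^2)=a^2k\coth(kd)$. The equation for $k=2\pi/\lambda_*$ becomes
\[
(g+\alpha k^4)\tanh(kd)=\frac{p_0^2}{d^2}\,k.
\]
Take $\alpha=d=-p_0=1$. Then $g_0=1$, whereas
\[
g_c\ge m(\tfrac14)-\tfrac1{16}=\frac{e+1}{2(e-1)}-\frac1{16}>1.01.
\]
So for $1\le g\le1.01$ condition \eqref{C2} fails, and yet waves bifurcate. This reflects the known fact that the phase speed of linear hydroelastic waves attains its minimum at a nonzero wavenumber, see \cite{GHW16}.
\end{rem}

\noindent{Outline:} Section~\ref{Sec:2} derives the equations for the height function and determines the laminar flows. Section~\ref{Sec:3} eliminates the interior unknown. Section~\ref{Sec:4} treats the linearization and ends with the proof of Theorem~\ref{MT}.

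\section{An equivalent formulation of the hydroelastic waves problem}\label{Sec:2}

\subsection{The height function formulation}
We write $\zeta:=h(\cdot,0)$, so that $\eta(x)=\zeta(kx)$, and we let $H_k$ denote the operator $H$ with $\p_x$ replaced by $k\p_q$. Consider the Dirichlet problem
\begin{subequations}\label{Height}
\begin{equation}\label{Dir}
\left.
\begin{aligned}
\Big(\frac{1+k^2h_q^2}{2h_p^2}\Big)_p-k^2\Big(\frac{h_q}{h_p}\Big)_q+\gamma(p)&=0&&\text{in $\Omega$},\\
h&=\zeta&&\text{on $p=0$},\\
h&=-d&&\text{on $p=p_0$},
\end{aligned}
\right\}
\end{equation}
and the Bernoulli condition
\begin{equation}\label{Ber}
\frac{1+k^2h_q^2}{2h_p^2}+g\zeta+\alpha H_k(\zeta)\quad\text{is constant on $p=0$}.
\end{equation}
\end{subequations}
Let $\bX\subset\rC^4(\T)$ and $\bY\subset\rC(\T)$ be the subspaces of functions with mean zero.

\begin{prop}\label{P:1}
For each $k>0$, passing to the height function is a bijection from the solutions of \eqref{Euler}--\eqref{vort} with period $2\pi/k$ onto the solutions $(\zeta,h)\in\bX\times\rC^{2+\beta}(\ov\Omega)$ of \eqref{Height} with $h_p>0$ in $\ov\Omega$.
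\end{prop}

\begin{proof}
For a solution of \eqref{Euler}--\eqref{vort} we have $p\in\rC^{2+\beta}(\ov{\Omega_\eta})$ and $p_y>0$. Hence $h\in\rC^{2+\beta}(\ov\Omega)$, $h_p>0$, and the boundary conditions in \eqref{Dir} hold. Conversely, given such an $h$, let $p(x,\cdot)$ be the inverse of $h(kx,\cdot)$ and put $(v,-u):=\nabla p$. The field $(u,v)$ is divergence free with $u<0$. It satisfies both kinematic boundary conditions, because $p$ is constant on the surface and on the bed.

In either direction, the chain rule gives
\[
u=-\frac1{h_p},\qquad v=-\frac{kh_q}{h_p},\qquad \p_x=k\p_q+v\p_p,\qquad\p_y=-u\p_p .
\]
Therefore $u_y-v_x=-\frac12(u^2+v^2)_p-kv_q$, and the differential equation in \eqref{Dir} says precisely that $u_y-v_x=\gamma(p)$. When this holds, the two momentum equations are equivalent to
\[
\nabla\Big(P+\frac{u^2+v^2}2+gy+\Gamma(p)\Big)=0.
\]
This determines $P\in\rC^{1+\beta}(\ov{\Omega_\eta})$ up to a constant. The constant can be chosen so that $P=\alpha H(\eta)$ on the surface if and only if \eqref{Ber} holds, and it is then unique.
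\end{proof}

\subsection{Laminar flow solutions}\label{Sec:22}
Laminar solutions correspond to $\zeta=0$ and $h=h(p)$. In this case \eqref{Ber} is automatic, and the differential equation says that $h'^{-2}+2\Gamma$ equals a constant $\vartheta$, necessarily larger than $2\max\Gamma$. The boundary conditions can be met if and only if
\[
\int_{p_0}^0(\vartheta-2\Gamma)^{-1/2}\rd p=d.
\]
The integral is continuous and strictly decreasing in $\vartheta$, and it tends to $0$ as $\vartheta\to\infty$. So there is a root exactly when \eqref{C1} holds, and the root is unique. This proves Theorem~\ref{MT}(i).

From now on we assume \eqref{C1} and denote the laminar height function by $h_*$. Thus $h_*'=1/a$, with $0<a\in\rC^{1+\beta}([p_0,0])$.

\section{Reduction of \texorpdfstring{\eqref{Height}}{(2.1)} to an equation for the profile}\label{Sec:3}

The linearization of \eqref{Dir} at $h_*$ is given, up to the sign of its first component, by
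\begin{equation}\label{Lin}
w\mapsto\big((a^3w_p)_p+k^2aw_{qq},\ w|_{p=0},\ w|_{p=p_0}\big).
\end{equation}
We use Schauder's theorem in the following form \cite[Theorem~6.14]{GT01}. On a bounded $\rC^{2+\beta}$ domain, the Dirichlet problem for a strictly elliptic operator with $\rC^\beta$ coefficients and no zeroth order term has exactly one $\rC^{2+\beta}$ solution for every $\rC^\beta$ right-hand side and all $\rC^{2+\beta}$ boundary values. The map $(q,p)\mapsto e^{p+iq}$ identifies $\Omega$ with an annulus. Hence, for every $k>0$, \eqref{Lin} is an isomorphism from $\rC^{2+\beta}(\ov\Omega)$ onto $\rC^\beta(\ov\Omega)\times\rC^{2+\beta}(\T)^2$.

Fix $k_0>0$. Since H\"older spaces are Banach algebras and $\bX\hookrightarrow\rC^{2+\beta}(\T)$, the equations \eqref{Dir} depend smoothly on $(k,\zeta,h)$ near $(k_0,0,h_*)$. The implicit function theorem yields an open interval $I\ni k_0$, an open ball $B\subset\bX$ about $0$, and an open ball $V\subset\rC^{2+\beta}(\ov\Omega)$ about $h_*$ on which $h_p>0$, with the following property. For $(k,\zeta)\in I\times B$, problem \eqref{Dir} has exactly one solution $h[k,\zeta]$ in $V$, and this solution is smooth in $(k,\zeta)$. By uniqueness, $h[k,0]=h_*$, and $h[k,\cdot]$ commutes with translations and with the reflection $q\mapsto-q$.

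Let $\Pi$ be the projection which subtracts the mean over $\T$. For $h=h[k,\zeta]$, condition \eqref{Ber} reads
\begin{equation}\label{BifE}
G(k,\zeta):=\Pi\Big(\frac{1+k^2\zeta'^2}{2\,(h[k,\zeta]_p|_{p=0})^2}+g\zeta+\alpha H_k(\zeta)\Big)=0.
\end{equation}
The expression $H_k(\zeta)$ is a polynomial in $k$, $\zeta',\dots,\zeta''''$, and $(1+k^2\zeta'^2)^{-1/2}$. Therefore $G:I\times B\to\bY$ is smooth. Moreover, $G(k,0)=0$, and $G(k,\cdot)$ commutes with translations and with the reflection.

Every zero of $G$ gives a solution of \eqref{Euler}--\eqref{vort}, which is nonlaminar if $\zeta\neq0$. The next lemma shows that no bifurcating solutions are lost.

\begin{lemma}\label{L:1}
Let $(k_j,\zeta_j,h_j)$ be solutions of \eqref{Height} with $k_j\to k_0$ and $h_*\ne h_j\to h_*$ in $\rC^{2+\beta}(\ov\Omega)$. Then $\zeta_j\to0$ in $\bX$, and for large $j$ we have $h_j=h[k_j,\zeta_j]$, $G(k_j,\zeta_j)=0$, and $\zeta_j\ne0$.
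\end{lemma}

\begin{proof}
The profiles $\eta_j=\zeta_j(k_j\,\cdot)$ tend to $0$ in $\rC^2$, so their curvatures $\kappa_j$ tend to $0$ uniformly. By \eqref{Ber}, the oscillation of $\p_\sigma^2\kappa_j$ then tends to $0$. Both $\p_\sigma^2\kappa_j$ and $\p_\sigma\kappa_j$ vanish somewhere, by periodicity, and the arclength of one period is bounded. Hence first $\p_\sigma^2\kappa_j$, and then $\p_\sigma\kappa_j$, tends to $0$ uniformly. Differentiating $\eta_j''=\omega_j^3\kappa_j$ twice shows that $\eta_j\to0$ in $\rC^4$. The other claims follow from uniqueness in $V$.
\end{proof}

\section{Local bifurcation analysis}\label{Sec:4}

\subsection{The dispersion function}
Let $E_\mu(f)$ denote the integral in \eqref{defm}. For $\mu\geq0$, let $F\in\rC^{2+\beta}([p_0,0])$ solve $(a^3F')'=\mu aF$ with $F(p_0)=0$ and $F'(p_0)=1$. Integration by parts gives $a^3(0)F'(0)F(0)=E_\mu(F)>0$. So $f_\mu:=F/F(0)$ is well defined and smooth in $\mu$, and
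\begin{equation}\label{ODE}
(a^3f_\mu')'=\mu af_\mu,\qquad f_\mu(p_0)=0,\qquad f_\mu(0)=1.
\end{equation}
For every $f$ admitted in \eqref{defm}, another integration by parts gives $E_\mu(f)=E_\mu(f_\mu)+E_\mu(f-f_\mu)$. The minimum is thus attained at $f_\mu$, and
\begin{equation}\label{mf}
m(\mu)=E_\mu(f_\mu)=a^3(0)f_\mu'(0).
\end{equation}
In particular, $m$ is smooth on $[0,\infty)$. Since $f_0'=g_0a^{-3}$, we also have $m(0)=g_0$. We define the dispersion function by
\[
D(\mu):=g+\alpha\mu^2-m(\mu).
\]

\begin{lemma}\label{L:2}
We have $g_0<g_c<\infty$. If $g>g_c$, then $D$ has no zero. If $g<g_c$, then $D$ has a largest zero $\mu_*>0$, and $D'(\mu_*)>0$. If $g\le g_0$, then $\mu_*$ is the only positive zero.
\end{lemma}

\begin{proof}
As a minimum of the affine functions $\mu\mapsto E_\mu(f)$, the function $m$ is concave. Hence $D$ is strictly convex and tends to $\infty$ as $\mu\to\infty$. Since $m(1)=E_1(f_1)>E_0(f_1)\ge m(0)$, concavity also gives $D'(0)=-m'(0)<0$. So $D$ attains its minimum $g-g_c$ at a positive point, and this minimum is smaller than $D(0)=g-g_0$.

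If the minimum is positive, there is no zero. If it is negative, convexity shows that there is exactly one zero $\mu_*$ to the right of the minimum point, and that $D'(\mu_*)>0$. If also $D(0)\le0$, strict convexity gives $D<0$ on $(0,\mu_*)$.
\end{proof}

\subsection{Bifurcation analysis for \texorpdfstring{\eqref{BifE}}{(3.2)}}
For $k\in I$ put
\[
L_k:=\p_\zeta G(k,0),\qquad N_k:=\{n\in\Z\setminus\{0\}\,:\,D(k^2n^2)=0\}.
\]
Let $\bX_k\subset\bX$ and $\bY_k\subset\bY$ be the closed subspaces of functions whose Fourier coefficients vanish on $N_k$.

\begin{lemma}\label{L:3}
For all $\zeta\in\bX$ and $n\in\Z$ we have
\begin{equation}\label{mult}
\wh{L_k\zeta}(n)=D(k^2n^2)\,\wh\zeta(n).
\end{equation}
The map $L_k:\bX_k\to\bY_k$ is an isomorphism, and so is its restriction to the even functions in these spaces.
\end{lemma}

\begin{proof}
The function $w:=\p_\zeta h[k,0]\zeta$ is the preimage of $(0,\zeta,0)$ under \eqref{Lin}, and
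\[
L_k\zeta=\alpha k^4\zeta''''+g\zeta-\Pi\big(a^3w_p|_{p=0}\big).
\]
If $\zeta=\cos nq$ or $\zeta=\sin nq$ with $n\geq1$, then $w=f_{k^2n^2}(p)\zeta(q)$ by \eqref{ODE}, and \eqref{mf} gives $L_k\zeta=D(k^2n^2)\zeta$. The span of these functions is dense in $\bX$, which proves \eqref{mult}. In particular, $L_k$ maps $\bX_k$ injectively into $\bY_k$.

The operator $\alpha k^4\p_q^4:\bX_k\to\bY_k$ is an isomorphism. The rest of $L_k$ is bounded into $\rC^{1+\beta}(\T)$, hence compact into $\bY_k$. By the Fredholm alternative, $L_k:\bX_k\to\bY_k$ is an isomorphism. The last claim holds because $L_k$ commutes with the reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Part (i) was proved in Section~\ref{Sec:22}, and the inequalities $g_0<g_c<\infty$ in Lemma~\ref{L:2}.

\smallskip
\noindent\emph{A necessary condition.}
Let $2\pi/k_0$ be a bifurcation point. By Lemma~\ref{L:1}, the bifurcating solutions give zeros $(k_j,\zeta_j)\to(k_0,0)$ of $G$ with $\zeta_j\ne0$. If $(k_j,\wt\zeta_j)\to(k_0,0)$ are also zeros, then
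\[
0=G(k_j,\zeta_j)-G(k_j,\wt\zeta_j)=L_{k_0}(\zeta_j-\wt\zeta_j)+o(\|\zeta_j-\wt\zeta_j\|_{\bX}),
\]
because $\p_\zeta G$ is continuous. Since $L_{k_0}$ is bounded below on $\bX_{k_0}$, we conclude that
\begin{equation}\label{uniq}
\zeta_j-\wt\zeta_j\in\bX_{k_0}\ \text{ for all $j$}\quad\Longrightarrow\quad\zeta_j=\wt\zeta_j\ \text{ for large $j$}.
\end{equation}
The choice $\wt\zeta_j=0$ shows that $\bX_{k_0}\ne\bX$, that is, $N_{k_0}\ne\emptyset$. Thus every bifurcation point has the form
\begin{equation}\label{nec}
2\pi n/\sqrt\mu,\qquad\text{with $n\ge1$ an integer, $\mu>0$, and $D(\mu)=0$}.
\end{equation}
By Lemma~\ref{L:2}, this proves (iia). It also shows that for $g<g_c$ no bifurcation point is smaller than $\lambda_*$.

\smallskip
\noindent\emph{Construction of the curve.}
Let $g<g_c$ and take $k_0:=\sqrt{\mu_*}$. Since $\mu_*$ is the largest zero of $D$, we have $N_{k_0}=\{\pm1\}$. Let $\bX^e$ and $\bY^e$ consist of the even functions in $\bX_{k_0}$ and $\bY_{k_0}$. For $(s,k,\chi)$ near $(0,k_0,0)$ in $\R^2\times\bX^e$, define
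\[
\Phi(s,k,\chi):=\int_0^1\p_\zeta G\big(k,ts(\cos q+\chi)\big)[\cos q+\chi]\rd t.
\]
This map is smooth and takes values in the even part of $\bY$, which is $\R\cos q\oplus\bY^e$. It satisfies
\[
s\,\Phi(s,k,\chi)=G\big(k,s(\cos q+\chi)\big),\qquad \Phi(0,k,\chi)=D(k^2)\cos q+L_k\chi.
\]
Hence $\Phi(0,k_0,0)=0$, and the derivative with respect to $(k,\chi)$ at this point is
\[
(\dot k,\dot\chi)\mapsto 2k_0D'(\mu_*)\,\dot k\cos q+L_{k_0}\dot\chi .
\]
By Lemmas~\ref{L:2} and~\ref{L:3}, this is an isomorphism from $\R\times\bX^e$ onto $\R\cos q\oplus\bY^e$. The implicit function theorem provides smooth functions $k(s)>0$ and $\chi_s\in\bX^e$, for $|s|<\varepsilon$, such that $k(0)=k_0$, $\chi_0=0$, and
\[
G(k(s),\zeta_s)=0,\qquad\text{where}\quad\zeta_s:=s(\cos q+\chi_s).
\]
By Proposition~\ref{P:1}, the height functions $h[k(s),\zeta_s]$ give solutions of \eqref{Euler}--\eqref{vort} with period $\lambda(s):=2\pi/k(s)$. They have the first two properties in (iib) and are nonlaminar for $s\neq0$. In particular, $\lambda_*$ is a bifurcation point.

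\smallskip
\noindent\emph{Shape of the profile.}
Being even and $2\pi$-periodic, $\chi_s$ and $\zeta_s$ are symmetric about $0$ and $\pi$. So $\chi_s'$ vanishes at these points, and
\[
|\chi_s'(q)|\le\|\chi_s''\|_\infty\min\{q,\pi-q\}\le\frac\pi2\|\chi_s''\|_\infty\sin q,\qquad 0\le q\le\pi.
\]
After decreasing $\varepsilon$, we obtain $\zeta_s'/s<0$ on $(0,\pi)$ for $s\ne0$. The profile therefore has one crest and one trough per period and is strictly monotone between them, and its minimal period is $\lambda(s)$. For $s>0$ there is a crest at $x=0$. For $s<0$ we translate the solution by half a period to put a crest there. This affects neither $\lambda(s)$ nor the continuity of the curve, and (iib) is proved.

\smallskip
\noindent\emph{Multiples of $\lambda_*$.}
The solutions just constructed also have period $n\lambda(s)$, so each $n\lambda_*$ is a bifurcation point. If $g\le g_0$, there are no others, by \eqref{nec} and Lemma~\ref{L:2}. In this case $N_{k_0}=\{\pm n\}$ for $k_0=2\pi/(n\lambda_*)$. Given a sequence bifurcating at $n\lambda_*$, we may therefore apply \eqref{uniq} with $\wt\zeta_j:=\zeta_j(\cdot+2\pi/n)$. For large $j$, it follows that $\zeta_j$, and with it $h[k_j,\zeta_j]$, has period $2\pi/n$ in $q$. This proves (iic).
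\end{proof}

\end{document}
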